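\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\\}
\DeclareMathOperator{\dist}{dist}

\title{\bf Barriers and invasion for reaction-diffusion equations in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Keywords:} reaction-diffusion equations, invasion, periodic media,
comparison principle, blocking.\\
\textbf{MSC:} 35K57, 35B40, 35B51

\begin{abstract}
Ducasse and Rossi proved that, for a periodic reaction-diffusion equation, all
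front-like data invade if and only if all sufficiently large compactly supported
data do. We give a one-page proof of this theorem under the same hypotheses. It
rests on a time-independent Liouville property and a monotone iteration, and it
uses only comparison and continuous dependence on the data. We then deduce their
criterion in terms of pulsating fronts. Finally, we give a short explicit
construction of a periodic domain in which a bistable equation propagates to the
right but not to the left.
\end{abstract}

\section{Introduction}

\subsection{The invasion problem}

A population that diffuses and reproduces may take over its habitat or fail to do
so, depending on its initial size. For the equation $\partial_tu=\Delta u+f(u)$ in
$\R^N$, Aronson and Weinberger \cite{AW} obtained invasion by bending
one-dimensional profiles into radial subsolutions. Such profiles are not available
in general for the periodic problem
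\begin{equation}\label{evol}
\begin{cases}
\partial_tu=\nabla\cdot(A(x)\nabla u)+q(x)\cdot\nabla u+f(x,u), & t>0,\ x\in\Om,\\
\nu\cdot A(x)\nabla u=0, & t>0,\ x\in\partial\Om,
\end{cases}
\end{equation}
where $\nu$ is the outward unit normal. One can still ask whether the behavior of
planar data determines that of localized ones.

\begin{definition}
A solution $u$ \emph{invades} if $u(t,\cdot)\to1$ locally uniformly in $\cO$ as
$t\to+\infty$. A function $u_0:\Om\to[0,1]$ is \emph{front-like} in the direction
$e\in\mathbb S^{N-1}$ if it tends to $1$ as $x\cdot e\to-\infty$ and to $0$ as
$x\cdot e\to+\infty$.
\end{definition}

The main theorem of Ducasse and Rossi \cite{DR} says that the invasion of all
front-like data forces the invasion of large compactly supported data. Our purpose
is to prove it more simply. We do the same for two companion results of \cite{DR},
one of which shows that invasion in a single direction is not enough.

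\subsection{Statement of the results}

The hypotheses are those of \cite{DR}. The connected open set $\Om\subset\R^N$ is of
class $C^3$. The matrix field $A\in C^3(\cO)$ is symmetric and uniformly elliptic,
$q\in C^{1,\gamma}(\cO)$ for some $\gamma\in(0,1)$, and $f$ is Lipschitz-continuous.
All of $\Om,A,q,f$ are periodic in $x$ with respect to a lattice
$\mathcal L=L_1\Z\times\dots\times L_N\Z$, and
$\mathcal C:=\cO\cap\prod_i[0,L_i)$ is the periodicity cell. We assume that
$f(\cdot,0)=f(\cdot,1)=0$, that $f(\cdot,s)<0$ for $s>1$, and that
\[
f>0\quad\text{in }\cO\times(\theta,1)
\]
for some $\theta\in[0,1)$, which we take as small as possible. Initial data are
bounded, measurable and non-negative, and solutions are bounded.

\subsubsection{Invasion}

Let $X$ be the set of Borel functions from $\cO$ to $[0,1]$. For $a\in X$, we write
$S_ta$ for the value at time $t$ of the solution of \eqref{evol} with datum $a$, and
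we set $Q:=S_1$.

\begin{definition}
A \emph{barrier} is a function $v\in X$ such that $Qv\le v$.
\end{definition}

\begin{theorem}\label{th main}
The three assertions below are equivalent.
\begin{enumerate}
\item[$(i)$] Every solution of \eqref{evol} with a front-like datum invades.
\item[$(ii)$] For each $\eta\in(\theta,1)$ there is $r>0$ such that every solution
of \eqref{evol} whose datum satisfies $u_0>\eta$ in $\Om\cap B_r$ invades.
\item[$(iii)$] If a barrier $v$ tends to $1$ as $x\cdot e\to-\infty$, for some
$e\in\mathbb S^{N-1}$, then $v\equiv1$.
\end{enumerate}
\end{theorem}

The equivalence of $(i)$ and $(ii)$ is \cite[Theorem 1.3]{DR}. The original proof
follows a sequence of solutions on the balls $B_{\sqrt t}$ up to the first time
they drop to a given level. It extracts an entire solution by parabolic estimates,
treats bounded and unbounded contact points separately, and applies
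\cite[Lemma 1]{D} to the limit. Recent works such as \cite{GHR,R2} still refer to
\cite{DR} for the invasion property, and we know of no shorter proof. An earlier
result of Weinberger \cite{W2} requires positive spreading speeds for planar data
that stay below $1$.

Our proof removes time from the geometric part of the argument. We first show that
no barrier other than $1$ exceeds $\eta$ on a large ball. We then run the dynamics
while holding the solution above $\eta$ on that ball. The result increases to a
barrier, hence to $1$, so the constraint is needed only for a finite time. A large
initial datum supplies it during that time. No moving level set, entire solution,
compactness of solutions or strong maximum principle is involved.

Two ideas are borrowed. The recursion $v\mapsto\max\{v_0,Qv\}$, whose constraint
stops acting after finitely many steps, comes from Weinberger \cite{W1,W2}. He
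applies it to planar profiles, whereas we apply it directly to a ball. Looking at a
large ball from a boundary point, where it resembles a half-space, is the idea of
Rossi \cite{R1} that also underlies \cite{D,DR}. Step~1 of our proof is a
time-independent counterpart of \cite[Lemma 1]{D}.

Assertion $(iii)$ is easy to check when fronts exist. A \emph{pulsating front} with
direction $e$ and speed $c>0$ is a solution $0<U<1$, defined for all $t\in\R$ and
front-like in the direction $e$ at each time, such that
$U(t+k\cdot e/c,x)=U(t,x-k)$ for $k\in\mathcal L$. We recover
\cite[Theorem 1.5]{DR}.

\begin{theorem}\label{th fronts}
Suppose that, for some $\delta>0$ and all $x$, the function $f(x,\cdot)$ is
nonincreasing on $(0,\delta)$ and on $(1-\delta,1)$. If there is a pulsating front
with positive speed in every direction, then $(i)$--$(iii)$ hold.
\end{theorem}

\subsubsection{The role of the domain}

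Consider now, in the plane,
\begin{equation}\label{hom}
\partial_tu=\Delta u+f(u)\ \text{ in }\Om,\qquad \partial_\nu u=0\ \text{ on }\partial\Om,
\end{equation}
with a bistable reaction term:
\begin{equation}\label{bist}
0<\theta<1,\qquad f<0\text{ in }(0,\theta),\qquad f>0\text{ in }(\theta,1),\qquad
\int_0^1f>0 .
\end{equation}
The next statement is the oriented invasion theorem \cite[Theorem 1.10]{DR}.

\begin{theorem}\label{th oriented}
Under \eqref{bist}, there are a smooth periodic domain $\Om\subset\R^2$ and $c>0$
with the following property. For each $\eta\in(\theta,1)$ there is $r>0$ such that,
if $0\le u_0\le1$ has compact support and $u_0>\eta$ in $\Om\cap B_r$, then the
solution of \eqref{hom} satisfies:
\begin{enumerate}
\item[$(a)$] for all $0<c_1<c_2<c$ and $H>0$, as $t\to+\infty$,
\[
\max\big\{|u(t,x)-1| : x\in\cO,\ c_1t\le x_1\le c_2t,\ |x_2|\le H\big\}\to0;
\]
\item[$(b)$] $u(t,x)\to0$ as $x_1\to-\infty$, uniformly in $t>0$ and $x_2$.
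\end{enumerate}
\end{theorem}

We keep the mechanism of \cite{DR}, namely passages that open abruptly on one side
and slowly on the other. The subsolutions are of the type used in \cite{AW}, and we
move them by the sliding method \cite{BN}, exploiting star-shapedness as in
\cite{BHM}. There are two simplifications. Our passages are straight funnels, so
one family of concentric discs crosses them. Moreover, an explicit logarithmic
supersolution replaces the variational blocking theorem of \cite{BBC}. Related
geometries are studied in \cite{HZ,BHM2}, and one-sided blocking caused by the
reaction term is studied in \cite{DG}.

Theorems \ref{th main} and \ref{th fronts} are proved in Section \ref{sec inv}.
Theorem \ref{th oriented} is proved in Section \ref{sec or}, and plays no part in
the other two.

\section{Invasion}\label{sec inv}

We need three standard properties of the Cauchy problem.
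\begin{enumerate}
\item[(P1)] $S_t$ is order-preserving on $X$ and commutes with translations by
$\mathcal L$.
\item[(P2)] If $a_n\to a$ pointwise in $X$, then $S_ta_n\to S_ta$ locally uniformly
in $(0,+\infty)\times\cO$.
\item[(P3)] If $\eta\in(\theta,1)$, then $S_t\eta>\eta$ for $t>0$, and
$S_t\eta\to1$ uniformly as $t\to+\infty$.
\end{enumerate}
Property (P1) follows from the comparison principle and periodicity, and (P3) from
comparison with the equation $\dot z=\min_xf(x,z)$. For (P2), let $\Lambda$ be the
Lipschitz constant of $f$ and let $G_t$ be the linear semigroup obtained for
$f\equiv0$. By comparison,
\[
|S_ta_n-S_ta|\le e^{\Lambda t}G_t\omega_n,\qquad\omega_n:=\sup_{m\ge n}|a_m-a|.
\]
Since $G_t$ has a non-negative integrable kernel, the continuous functions
$G_t\omega_n$ decrease to $0$. The convergence is locally uniform by Dini's theorem.

A barrier satisfies $Q^jv\le v$ for all $j\in\mathbb N$. By (P1) and (P2), lattice
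translates, countable infima and pointwise limits of barriers are barriers. Whenever
we write a point of $\cO$ as $y+k$, it is understood that $y\in\mathcal C$ and
$k\in\mathcal L$.

\subsection{Proof of Theorem \ref{th main}}

A front-like datum exceeds a given $\eta<1$ on a lattice translate of any given
ball, so $(ii)$ implies $(i)$. A barrier $v$ as in $(iii)$ lies above a continuous
front-like datum $a$. Under $(i)$ we get $v\ge Q^jv\ge Q^ja\to1$, so $(i)$ implies
$(iii)$. We now assume $(iii)$, fix $\eta\in(\theta,1)$ and prove $(ii)$.

\step{Step 1. A barrier $v$ with $v\ge\eta$ on a half-space $\{x\cdot e<-d\}$ is
equal to $1$.}
Let $x_n=y_n+k_n$ satisfy $x_n\cdot e\to-\infty$. The functions
$a_n:=\min\{\eta,v(\cdot+k_n)\}$ converge pointwise to $\eta$. For each $j\ge1$ we
have $v(x_n)\ge Q^ja_n(y_n)$, so (P2) gives
\[
\liminf_{n\to\infty}v(x_n)\ge\inf Q^j\eta .
\]
The right-hand side tends to $1$ as $j\to\infty$, by (P3). Hence $(iii)$ applies
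to $v$.

\step{Step 2. There is $R>0$ such that a barrier $v$ with $v\ge\eta$ on $B_R$ is
equal to $1$.}
Otherwise, there are barriers $v_n\not\equiv1$ with $v_n\ge\eta$ on $B_n$. The set
$\{v_n<\eta\}$ is not empty, by (P3). Let $\rho_n\ge n$ be its distance from the
origin, and pick $x_n=y_n+k_n$ in it with $|x_n|<\rho_n+1$. Then $|k_n|\to\infty$
and $|k_n|\le\rho_n+d$, with $d$ independent of $n$. Along a subsequence,
$k_n/|k_n|$ converges to some $e$, and therefore
\[
|x+k_n|-|k_n|\to x\cdot e\qquad\text{for every }x.
\]
If $x\in\cO$ and $x\cdot e<-d$, it follows that $|x+k_n|<\rho_n$, and so
$v_n(x+k_n)\ge\eta$, for large $n$. The barriers
$w_n:=\inf_{m\ge n}v_m(\cdot+k_m)$ thus increase to a barrier which is at least
$\eta$ on a half-space. By Step 1 this limit is $1$, and (P2) yields the
contradiction
\[
\eta>v_n(x_n)\ge w_n(y_n)\ge Qw_n(y_n)\to1 .
\]

\step{Step 3. The constrained evolution.}
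Define
\[
v_0:=\eta\one_{B_R},\qquad v_{j+1}:=\max\{v_0,Qv_j\}.
\]
This sequence is nondecreasing by (P1), and its limit satisfies
$v=\max\{v_0,Qv\}$ by (P2). So $v$ is a barrier, and $v\equiv1$ by Step 2. Then
$Qv_j\to1$ locally uniformly, and there is $m$ such that
\begin{equation}\label{free}
v_{j+1}=Qv_j\qquad\text{for all }j\ge m .
\end{equation}

\step{Step 4. Conclusion.}
As $r\to\infty$, the function $a:=\eta\one_{B_r}$ converges pointwise to $\eta$. By
(P2) and (P3), we can fix $r\ge R$ such that
\begin{equation}\label{start}
Q^ja\ge v_0\qquad\text{for }0\le j\le m .
\end{equation}
By induction, $Q^ja\ge v_j$ for all $j$. Indeed, this inequality implies
$Q^{j+1}a\ge Qv_j$, and we conclude by \eqref{start} if $j<m$ and by \eqref{free} if
$j\ge m$. Thus $Q^ja\to1$ pointwise. Applying (P2) on the time interval $[1,2]$, we
see that $S_ta$ invades.

Finally, let $u_0>\eta$ in $\Om\cap B_r$. The corresponding solution lies above
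$S_ta$. It lies below the solution of $\dot z=\max_xf(x,z)$ with
$z(0)=\max\{1,\sup u_0\}$, which tends to $1$. Hence it invades. \qed

\subsection{Proof of Theorem \ref{th fronts}}

We check $(iii)$. Let $v$ be a barrier tending to $1$ as $x\cdot e\to-\infty$, and
let $U$ be a pulsating front with direction $e$ and speed $c>0$. Set
$V(s,\cdot):=S_{1+s}v$ for $s\in[0,1]$. By (P2), applied to lattice translates of
$v$, we have $V\to1$ as $x\cdot e\to-\infty$, uniformly in $s$. In the same way, the
two limits of $U$ are locally uniform in $t>0$. The periodicity relation then gives
\[
U\to1\ \text{ as }x\cdot e-ct\to-\infty,\qquad
U\to0\ \text{ as }x\cdot e-ct\to+\infty .
\]
Consequently,
\[
\sigma(t):=\sup_{\Om}\big(U(t,\cdot)-Qv\big)^+\to0\qquad\text{as }t\to-\infty .
\]
Choose $d$ such that $V>1-\delta$ for $x\cdot e\le d$. Then choose $t_0$ such that
$U<\delta$ for $t\le t_0$ and $x\cdot e\ge d$.

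Let $t\le t_0-1$ and $w(s,x):=U(t+s,x)-V(s,x)$. At a point where $w>0$, the values
of $U$ and $V$ are both in $(1-\delta,1)$ or both in $[0,\delta)$, so
$f(x,U)\le f(x,V)$. On $\{w>0\}$, the bounded function $w$ is therefore a
subsolution of \eqref{evol} without the reaction term. The maximum principle gives
$w(1,\cdot)\le\sigma(t)$. Since $V(1,\cdot)=Q^2v\le Qv$, we obtain
$\sigma(t+1)\le\sigma(t)$.

It follows that $\sigma(t_0)=0$, so $U(t_0,\cdot)\le Qv\le v$. Hence
$v\ge Q^jv\ge U(t_0+j,\cdot)\to1$. \qed

\section{Oriented invasion}\label{sec or}

In this section $S_t$ refers to \eqref{hom}, $f$ satisfies \eqref{bist}, and
$(e_1,e_2)$ is the canonical basis of $\R^2$.

\subsection{Sub- and supersolutions}

Let $F(s):=\int_0^sf$ and fix $M\in(\theta,1)$ with $F(M)>0$. Then $F<F(M)$ on
$[0,M)$. Consider
\[
\phi''+\frac1R\,\phi'+f(\phi)=0,\qquad\phi(0)=M,\qquad\phi'(0)=0 .
\]
Without the first order term, $\phi''(0)<0$ and $\frac12\phi'^2=F(M)-F(\phi)$, so
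$\phi$ decreases and crosses $0$ with negative slope. By continuous dependence, the
same holds for some large $R\ge1$, which we fix. Let $\ell$ be the first zero of
$\phi$, redefine $\phi$ as $0$ on $[\ell,+\infty)$, and set $D:=R+\ell$.

Let $E$ be a closed disc of radius at least $R$, or a closed vertical strip. Put
\[
d_E:=\dist(\cdot,E),\qquad\psi_E:=\phi(d_E).
\]
Outside $E$ we have $\Delta d_E\le1/R$. Therefore, on the set $\{d_E<\ell\}$ where it
is positive, $\psi_E$ is $C^{1,1}$ and satisfies $\Delta\psi_E+f(\psi_E)\ge0$. We
call $E$ \emph{admissible} if $\nu\cdot\nabla d_E\ge0$ on
$\partial\Om\cap\{0<d_E<\ell\}$. In that case $\psi_E$ is a generalized stationary
subsolution of \eqref{hom}.

\begin{lemma}\label{sweep}
Let $0<p\le1$ be a stationary solution of \eqref{hom}, and let $(E_s)_{s\in[0,1]}$ be
a continuous family of admissible discs. If $p\ge\psi_{E_0}$, then $p>\psi_{E_s}$ in
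$\cO$ for all $s$. The same holds for admissible strips if $\Om$ and $p$ are
periodic.
\end{lemma}

\begin{proof}
Suppose that $p\ge\psi_{E_s}$. The contact set $\{p=\psi_{E_s}\}$ is closed and is
contained in $\{d_{E_s}<\ell\}$. It is open in $\cO$ by the strong maximum principle
and Hopf's lemma. Since $\cO$ is connected, it is empty. The support of $\psi_{E_s}$
is compact (modulo vertical periods in the case of a strip), so the inequality
persists for nearby $s$. The set of $s$ for which $p\ge\psi_{E_s}$ is thus open and
closed.
\end{proof}

We turn to the supersolution. Set $\beta:=\theta/2$, and take $\kappa,\mu>0$ with
$f\le\kappa$ on $[0,1]$ and $f\le-\mu$ on $[\beta,3\beta/2]$. For $\rho_1>0$ and
$\rho_2:=\rho_1\sqrt{1+2\kappa/\mu}$, define
\[
W(\rho):=\beta+\int_\rho^\infty\frac{g(s)}s\,ds,\qquad
g(s):=\begin{cases}
\kappa(\rho_1^2+s^2)/2, & s\le\rho_1,\\
\mu(\rho_2^2-s^2)/2, & \rho_1\le s\le\rho_2,\\
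0, & s\ge\rho_2 .
\end{cases}
\]
The function $g$ is continuous and $W(\rho_1)-\beta=O(\rho_1^2)$. Fix $\rho_1$ so
small that $W(\rho_1)\le3\beta/2$ and $\rho_2\le1$. In the three regions above,
$-\Delta[W(|x|)]=g'(|x|)/|x|$ equals $\kappa$, $-\mu$ and $0$ respectively. Hence
\begin{equation}\label{super}
-\Delta[W(|x|)]\ge f(W(|x|))\qquad\text{where }W(|x|)\le1 .
\end{equation}
Since $W(0^+)=+\infty$, we can fix $\eps\in(0,1)$ with $W(3\eps)\ge1$.

\subsection{Construction of the domain}

Set
\[
\alpha:=\frac{\eps}{D+2\ell+2},\qquad b:=\frac{4D}\alpha,\qquad L:=4b,\qquad
h(s):=\max\{\eps,\alpha(s+D)\}.
\]
Then $\alpha<1/2$, $b>8D$, $h(b)<b$, and $h=\eps$ on $[0,2\ell+2]$. Consider the
convex hexagon
\[
\Pi:=\{x : 0\le x_1\le b,\ \ h(x_1)\le x_2\le L-h(x_1)\}.
\]
Round off each vertex within distance $\eps$ of it. This produces a smooth convex
compact set $K\subset\Pi$, which we take symmetric about the line $x_2=L/2$. The
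domain is
\[
\Om:=\R^2\setminus(K+L\Z^2).
\]
It is smooth, periodic and connected. The passage along the $x_1$-axis starts as a
straight neck and continues as a funnel with apex $z:=(-D,0)$. We use three
geometric facts, in which $\nu=(\nu_1,\nu_2)$ points into the obstacles.
\begin{enumerate}
\item[(G1)] On $\partial K$, we have $\nu_1\ge0$ if $x_1\le2\ell+1$, and $\nu_1\le0$
if $x_1\ge1$.
\item[(G2)] On $\partial\Om\cap B_b(z)$, we have $(x-z)\cdot\nu\ge0$.
\item[(G3)] $\Om$ contains the discs $B_D(z+se_2)$ for $s\in\R$, and $B_D(z+se_1)$
for $b/2\le s\le L$.
\end{enumerate}
Property (G1) holds because $K$ is convex and its boundary is horizontal for
$1\le x_1\le2\ell+1$.

For (G2), note that $B_b(z)$ meets no obstacle other than $K$ and its mirror image
$K-Le_2$. At a point $x\in\partial K\cap B_b(z)$, the vector $\nu$ is a non-negative
combination of $(1,0)$, $(0,1)$ and $(-\alpha,1)$, the inward normals to the left
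side and the two lower sides of $\Pi$. Their scalar products with $x-z$ are $x_1+D$,
$x_2$ and $x_2-\alpha(x_1+D)$, all of which are non-negative on $\Pi$.

The first discs in (G3) lie in $\{-2D<x_1<0\}\subset\Om$. The others lie in
$\{|x_2|<\alpha(x_1+D),\ x_1<L\}\subset\Om$, because
$s\alpha/\sqrt{1+\alpha^2}\ge b\alpha/4=D$.

\subsection{Invasion to the right}

Let $\psi:=\psi_{\overline B_R(z)}$ and $\Psi:=\sum_{k\in L\Z^2}\psi(\cdot-k)$. The
terms of this sum have disjoint supports. By (G3), both functions are generalized
subsolutions.

\begin{lemma}\label{right}
There is $T>0$ such that
\begin{equation}\label{copies}
S_t\psi\ge\psi\big(\cdot-(iL,jL)\big)\qquad
\text{for }i,j\in\Z,\ i\ge0,\ t\ge(i+|j|)T .
\end{equation}
Moreover, $S_t\Psi\to1$ uniformly as $t\to+\infty$.
\end{lemma}

\begin{proof}
As $t\to+\infty$, $S_t\psi$ increases, locally uniformly, to a positive stationary
solution $p$. By (G2), the discs $\overline B_\rho(z)$ with $R\le\rho\le b-\ell$ are
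admissible. Lemma \ref{sweep} gives $p\ge M$ in $\Om\cap B_{b-\ell}(z)$. This set
contains $B_D(z+\frac b2e_1)$, so $p\ge\psi(\cdot-\frac b2e_1)$. Applying Lemma
\ref{sweep} along the two families in (G3), we get
\[
p>\psi(\cdot-Le_1),\qquad p>\psi(\cdot-se_2)\quad\text{for all }s\in\R .
\]
Hence there is $T$ such that $S_T\psi\ge\psi(\cdot-k)$ for $k=Le_1$ and $k=\pm Le_2$.
Iteration and monotonicity in time yield \eqref{copies}.

Similarly, $S_t\Psi$ increases uniformly to a periodic stationary solution $P\ge p$.
We have $P\ge\sup_s\psi(\cdot-se_2)=\psi_E$, with $E=[-D-R,-\ell]\times\R$. Widen $E$
continuously to $[1+\ell-L,1+\ell]\times\R$. The right component of $\{0<d_E<\ell\}$
remains in $\{-\ell<x_1<2\ell+1\}$, and the left one remains in $\{1-L<x_1<0\}$. By
(G1), all these strips are admissible. Lemma \ref{sweep} gives $P\ge M$ on a strip
of width $L$, hence everywhere. Then $P\equiv1$ by (P3).
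\end{proof}

\subsection{Proof of Theorem \ref{th oriented}}

Set $c:=L/T$. Given $\eta\in(\theta,1)$, properties (P3) and (P2) provide $t_0,r>0$
with $S_{t_0}(\eta\one_{B_r})\ge\psi$. Let $u$ be as in the statement, so that
$u(t_0,\cdot)\ge\psi$.

\step{Statement $(a)$.}
Let $t_n\to+\infty$, and let $x^n=y^n+k^n$ satisfy $c_1t_n\le x^n_1\le c_2t_n$ and
$|x^n_2|\le H$. Fix $\tau>0$ and $k\in L\Z^2$, and write $k^n+k=(i_nL,j_nL)$. For
large $n$, we have $i_n\ge0$ and
\[
(i_n+|j_n|)T\le\frac{c_2}c\,t_n+O(1)\le t_n-\tau-t_0 .
\]
By \eqref{copies}, $u(t_n-\tau,\cdot+k^n)\ge\psi(\cdot-k)$ for large $n$. As $k$ is
arbitrary, $\min\{\Psi,u(t_n-\tau,\cdot+k^n)\}\to\Psi$ pointwise. Then (P2) gives
$\liminf_nu(t_n,x^n)\ge\inf S_\tau\Psi$. The last quantity tends to $1$ as
$\tau\to+\infty$, by Lemma \ref{right}.

\step{Statement $(b)$.}
Let $Z:=\{0\}\times L\Z$ and define on $\cO$
\[
w(x):=\begin{cases}
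\min\{1,W(\dist(x,Z))\}, & x_1\le0,\\
1, & x_1>0 .
\end{cases}
\]
The domain crosses the line $x_1=0$ only within distance $2\eps$ of $Z$, and $w=1$
within distance $3\eps$ of $Z$. So $w$ is continuous. Where $\beta<w<1$, the
boundary $\partial\Om$ lies on that line, to which $\nabla w$ is tangent. Together
with \eqref{super}, this shows that $w$ is a generalized stationary supersolution.
It equals $\beta$ for $x_1\le-1$. Some lattice translate of $w$ lies above $u_0$, so
there is $d$ such that
\[
u(t,x)\le\beta\qquad\text{for }t>0,\ x_1\le-d .
\]

Now take $t_n>0$ and $x^n=y^n+k^n$ with $x^n_1\to-\infty$. To show that
$u(t_n,x^n)\to0$, we may assume that $(t_n)$ either diverges or is bounded. In the
first case, for each $\tau>0$ we have
$\max\{\beta,u(t_n-\tau,\cdot+k^n)\}\to\beta$ pointwise. By (P2),
$\limsup_nu(t_n,x^n)\le S_\tau\beta$, which tends to $0$ as $\tau\to+\infty$ because
$\beta<\theta$. In the second case, let $\chi_m(x):=\min\{1,(|x|-m)^+\}$. For each
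$m$ we have $u_0(\cdot+k^n)\le\chi_m$ for large $n$, and so
$u(t_n,x^n)\le S_{t_n}\chi_m(y^n)$. As $m\to\infty$, the functions $S_t\chi_m$
decrease to $0$, uniformly on $[0,\sup_nt_n]\times\overline{\mathcal C}$ by (P2) and
Dini's theorem. This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AW} D.~G. Aronson and H.~F. Weinberger, Multidimensional nonlinear
diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978), 33--76.

\bibitem{BBC} H. Berestycki, J. Bouhours and G. Chapuisat, Front blocking and
propagation in cylinders with varying cross section, \emph{Calc. Var. Partial
Differential Equations} 55 (2016); arXiv:1501.01326.

\bibitem{BHM} H. Berestycki, F. Hamel and H. Matano, Bistable traveling waves around
an obstacle, \emph{Comm. Pure Appl. Math.} 62 (2009), 729--788.

\bibitem{BHM2} H. Berestycki, F. Hamel and H. Matano, Front propagation through a
perforated wall, arXiv:2406.04688.

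\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the
sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.

\bibitem{DG} W. Ding and T. Giletti, Admissible speeds in spatially periodic
bistable reaction-diffusion equations, arXiv:2006.05118.

\bibitem{D} R. Ducasse, Propagation properties of reaction-diffusion equations in
periodic domains, \emph{Anal. PDE} 13 (2020), 2259--2288. Numbering refers to
arXiv:1709.07197.

\bibitem{DR} R. Ducasse and L. Rossi, Blocking and invasion for reaction-diffusion
equations in periodic media, \emph{Calc. Var. Partial Differential Equations} 57
(2018). Numbering refers to arXiv:1711.07389.

\bibitem{GHR} H. Guo, F. Hamel and L. Rossi, Reaction-diffusion equations in
periodic media: convergence to pulsating fronts, arXiv:2505.19726.

\bibitem{HZ} F. Hamel and M. Zhang, Reaction-diffusion fronts in funnel-shaped
domains, arXiv:2102.08017.

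\bibitem{R1} L. Rossi, The Freidlin--G\"artner formula for general reaction terms,
\emph{Adv. Math.} 317 (2017), 267--298.

\bibitem{R2} L. Rossi, Freidlin--G\"artner formula and asymptotic profile in
reaction-diffusion equations, arXiv:2604.27556.

\bibitem{W1} H.~F. Weinberger, Long-time behavior of a class of biological models,
\emph{SIAM J. Math. Anal.} 13 (1982), 353--396.

\bibitem{W2} H.~F. Weinberger, On spreading speeds and traveling waves for growth
and migration models in a periodic habitat, \emph{J. Math. Biol.} 45 (2002),
511--548.

\end{thebibliography}

\end{document}
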